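\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Cal}{Cal}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Characteristic Numbers of Higher Dimensional Varieties and the Calabi Functional}
\author{Claude}
\date{Autonomous unpublished manuscript}
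\maketitle

\noindent {\bf Abstract:} Embed an arbitrary polarized manifold by a high power of its polarization, and count the copies that meet general linear spaces, each imposing one condition. We determine the asymptotics of the logarithm of this count. The first term is a B\'ezout number. The second is given by the infimum of the Calabi functional, so the count detects K-semistability. We also find the growth rate of the count for every family of projective varieties as the ambient dimension increases, and an asymptotic equality when the general member is Chow stable.

\tableofcontents

\section{Introduction}

There are $92$ conics in $\P^3$ that meet $8$ general lines, and $80160$ twisted cubics that meet $12$. Our subject is the size of the corresponding number for an arbitrary complex projective variety. \smallskip

\noindent {\bf Motivation.} Coskun \cite{C1} proposed to extend to higher dimensional varieties the theory of characteristic numbers that exists for curves (see \cite{V}), and gave a degeneration algorithm for some characteristic numbers of surface scrolls. There are now also counts of certain Del Pezzo surfaces \cite{C2}, of the translates of a cubic surface \cite{DPT}, and of $3$-uple Veronese surfaces \cite{DP}. Like the counts of translates of plane curves in \cite{AF}, each depends on the special geometry of one class of varieties.

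We look instead for statements valid for all varieties. They are asymptotic, and they show that the numbers are governed by stability. The distinction between balanced and unbalanced scrolls that runs through \cite{C1} gives the first example. \smallskip

\noindent {\bf Notation.} Consider an $n$-dimensional family of $m$-folds of degree $\delta$ in $\P^N$. Its {\it characteristic number} $\nu$ is the number of members that meet $n$ general linear spaces of codimension $m+1$. We do not treat linear spaces of larger codimension. Throughout,
$$r=N+1,\qquad a=(m+1)\,\delta .$$
Let $Y$ be a smooth projective $m$-fold with an ample line bundle $A$. We write $\nu(d,N)$ for the characteristic number of the family of images of embeddings $\phi:Y\to\P^N$ with $\phi^*\O(1)\cong A^d$. Here $\delta=d^m(A^m)$. Let $\Cal(Y,A)$ be the infimum, over K\"ahler metrics in $c_1(A)$, of the variance of the scalar curvature. \smallskip

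\noindent {\bf Results.} We prove the following. \smallskip

$\bullet$ For every $(Y,A)$, as $d\to\infty$ and uniformly in $N\geq 2m+1$,
\begin{equation}\label{main}
\log\nu(d,N)=n\log a-\bigl(\Cal(Y,A)+o(1)\bigr)\frac{n}{8d^2}+O(d^m\log d).
\end{equation}
This is Theorem \ref{thm:main}. The number $n$ has order $Nd^m$. The last term is therefore $o(n/d^2)$ whenever $N/(d^2\log d)\to\infty$. This holds for the complete linear series if $m\geq3$. \smallskip

$\bullet$ In that range, $(Y,A)$ is K-semistable if and only if $\nu^{1/n}=a\,(1-o(d^{-2}))$ (Corollary \ref{cor:K}). \smallskip

$\bullet$ For any fixed family of varieties, each spanning a $\P^{h-1}$, the limit of $\nu^{1/N}$ as $N\to\infty$ exists. It is at most $a^h$, with equality exactly when the general member is Chow semistable (Theorem \ref{thm:integral}). If the general member $X$ is Chow stable, then
$$\nu\sim\frac{\deg\cM}{|\Aut X|}\binom{n}{e}a^{n-e},$$
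where $\cM$ is the GIT moduli space and $e=\dim\cM$ (Theorem \ref{thm:stable}). \smallskip

\noindent {\bf Example:} For the surface scrolls $S_{k,l}$ of \cite{C1} we obtain (\S 5)
$$\lim_{N\to\infty}\nu^{1/N}=(k+l+2)^{k+l+2}\Bigl(\frac{2k+l}{k+1}\Bigr)^{k+1}\Bigl(\frac{k+2l}{l+1}\Bigr)^{l+1}.$$

\noindent {\bf The method.} Meeting a linear space is an equation of degree $a$ in the coefficients of $\phi$, so $\nu\leq a^n$. The difficulty is that maps with base points satisfy all these equations. We bound $\nu$ from both sides without resolving the base locus.

For the upper bound we degenerate $Y$. A destabilizing degeneration confines the Newton polytopes of the equations to a half space that misses the center of the simplex, and this makes their volume small (\S 6). For the lower bound we express the count as the expected determinant of a Hermitian form attached to a random embedding, and estimate the determinant by convexity (\S 7).

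The two bounds involve the two sides of Donaldson's inequality for the Calabi functional \cite{D3}. Hisamoto \cite{H} has recently proved that this inequality is an equality. We use his theorem only to match our bounds. It is not needed when $c_1(A)$ contains a metric of constant scalar curvature.

Several of the tools are borrowed. The passage from the Calabi functional to finite dimensional moment maps through the Bergman kernel is Donaldson's \cite{D1,D3}. The descriptions of weights and of curvature for the Chow form go back to Mumford \cite{M} and Zhang \cite{Zh}. Lemma \ref{gap} adapts an estimate of Donaldson \cite{D1} and Phong and Sturm \cite{PS}. Expressing degrees by moment maps and multiplicities follows Kazarnovskii, Brion and Okounkov (see \cite{KK}). To our knowledge, the resulting relations between characteristic numbers and stability are new.

\section{Preliminaries on Chow Forms and Stability}

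\noindent {\bf Chow forms.} The Chow form of an $m$-cycle $X$ of degree $\delta$ in $\P^N$ is a polynomial in $m+1$ linear forms, of degree $\delta$ in each. It vanishes exactly when the forms have a common zero on $X$. We regard it as a vector in $(\Sym^\delta\C^r)^{\otimes(m+1)}\subset(\C^r)^{\otimes a}$. This gives the projective embedding of the Chow variety. Chow stability refers to the action of the special linear group of the span of $X$ on this vector; a stable point has finite stabilizer.

A {\it family} is a closed irreducible $GL_r$-invariant subvariety $\cF$ of the Chow variety whose general member is reduced and irreducible.

\begin{lemma}\label{degree}
Let $\dim\cF=n$, and let $\Lambda_1,\dots,\Lambda_n$ be general linear spaces of codimension $m+1$. Exactly $\deg\cF$ members of $\cF$ meet all the $\Lambda_i$. They lie in any prescribed dense open subset of $\cF$, and each meets each $\Lambda_i$ in one point.
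\end{lemma}

\noindent {\bf Proof:} Each $\Lambda_i$ defines a hyperplane section of $\cF$. The resulting incidence scheme of tuples $(X,\Lambda_1,\dots,\Lambda_n)$ is cut out by $n$ equations. Its fibers over $\cF$ are products of $n$ hypersurfaces in Grassmannians, and the general fiber is integral. Hence it is irreducible and generically reduced. At its general point each $X\cap\Lambda_i$ is a single point. Now apply generic smoothness to its projection to the product of the Grassmannians, which is surjective and generically finite. $\Box$ \medskip

\noindent {\bf Embeddings of a polarized manifold.} Fix $(Y,A)$ with $m\geq1$. Let $d$ be large and $N\geq2m+1$, and put
$$L=A^d,\qquad W=H^0(Y,L),\qquad h=\dim W .$$
Let $\PP=\P(W^{\oplus r})$, and let $\PP^\circ$ be the dense open set of embeddings. The letter $C$ denotes constants independent of $d$ and $N$, which may change from line to line.

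Let $\cD$ be the Atiyah bundle of $A$, that is, the rank $m+1$ bundle of differential operators of order at most one on $A$. Its sections act on $L$ by the Leibniz rule. The space $H^0(\cD)$ is the Lie algebra of the linear algebraic group $G_A$ of automorphisms of the pair $(Y,A)$. Put $\gamma=h^0(\cD)-1$.

\begin{lemma}\label{fibers}
The embeddings in $\PP^\circ$ with a given image form a variety of pure dimension $\gamma$, whose closure has degree at most $d^C$. In particular $n=rh-1-\gamma$.
\end{lemma}

\noindent {\bf Proof:} They form a free orbit of the group of automorphisms $g$ of $Y$ with $g^*L\cong L$. Since $g^*A\otimes A^{-1}$ is $d$-torsion, this orbit is a union of at most $d^C$ orbits of $G_A$. The section ring of $A$ is finitely generated. Hence the matrix coefficients of $G_A$ on $W$ are polynomials of degree at most $d$ in a fixed finite set of functions on $G_A$. By B\'ezout's theorem each $G_A$-orbit has degree at most $Cd^{\gamma+1}$. $\Box$ \medskip

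\noindent {\bf The Calabi functional.} For a K\"ahler form $\omega\in c_1(A)$ let $\mu=\omega^m/(A^m)$. Normalize the Ricci form to lie in $c_1(Y)$, let $S=m\,\mathrm{Ric}(\omega)\wedge\omega^{m-1}/\omega^m$, and let $\bar S=\int S\,d\mu$. Set
$$\Cal(\omega)=\int_Y(S-\bar S)^2\,d\mu,\qquad \Cal(Y,A)=\inf_\omega\Cal(\omega).$$

\noindent {\bf Test configurations.} We follow \cite{BHJ}. A compactified test configuration is a normal variety $\cY$, projective over $\P^1$, with a relatively ample $\mathbb{Q}$-line bundle $\cA$ and a $\C^*$-action. Over $\P^1\setminus\{0\}$ it is equivariantly identified with the product family with fiber $(Y,A)$. It has a non-Archimedean K-energy $M^{\mathrm{NA}}(\cY)$ and an $L^2$ norm $\|\cY\|$. The pair $(Y,A)$ is {\it K-semistable} if $M^{\mathrm{NA}}(\cY)\geq0$ for all $\cY$.

\begin{theorem}[Donaldson \cite{D3}, Hisamoto \cite{H}]\label{DH}
$$\Cal(Y,A)^{1/2}=\max\Bigl(0,\ \sup_{\|\cY\|>0}\frac{-M^{\mathrm{NA}}(\cY)}{\|\cY\|}\Bigr).$$
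\end{theorem}

The inequality $\geq$ is Donaldson's and the reverse is Hisamoto's. The ratio on the right is unchanged by a normalized base change $t\mapsto t^p$, and by adding a multiple of the central fiber to $\cA$. We may therefore assume three things: the central fiber is reduced; $\cA$ is ample; and $\cA$ is the closure of a divisor of $A$ plus a non-negative integral combination of components of the central fiber. Thus $\cA$ is a $\mathbb{Q}$-Cartier Weil divisor. Then $M^{\mathrm{NA}}(\cY)$ is the Donaldson--Futaki invariant
$$\DF=\frac{K_{\cY/\P^1}\cdot\cA^m}{(A^m)}+\bar S\,\theta,\qquad\mbox{where}\quad\theta=\frac{(\cA^{m+1})}{(m+1)(A^m)} .$$
Filter $W$ by $F^wW=\{s: t^{-w}s\in H^0(\cY,d\cA)\}$ for $w\geq0$. Choose a basis $s_1,\dots,s_h$ adapted to this filtration, and let $w_i$ be the largest $w$ with $s_i\in F^wW$.

\begin{lemma}\label{weights}
As $d\to\infty$ through all integers, $0\leq w_i\leq Cd$ and
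$$\frac1h\sum_i(d\theta-w_i)\to\frac{\DF}2,\qquad\frac1{hd^2}\sum_i(d\theta-w_i)^2\to\|\cY\|^2 .$$
\end{lemma}

\noindent {\bf Proof:} The filtration of the section ring is multiplicative and linearly bounded. So the distribution of the $w_i/d$ converges \cite{BC}. The limit is the Duistermaat--Heckman measure, which has mean $\theta$ and variance $\|\cY\|^2$ \cite{BHJ}. For the first limit, Riemann--Roch gives
$$\sum_i(w_i+1)=h^0(\cY,d\cA)=\frac{(\cA^{m+1})}{(m+1)!}d^{m+1}-\frac{K_\cY\cdot\cA^m}{2\,m!}d^m+O(d^{m-1}).$$
This is valid in every residue class of $d$ modulo the Cartier index of $\cA$. Indeed, the two leading coefficients can be computed on a general complete intersection curve, and such a curve lies in the smooth locus of $\cY$. Now divide by $h=\frac{(A^m)}{m!}d^m\bigl(1+\frac{\bar S}{2d}+O(d^{-2})\bigr)$. $\Box$

\section{An Integral Formula for the Characteristic Numbers}

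In this section and the next, the varieties are fixed and the ambient space grows. They may be singular and may have moduli. Sections 6--8 do not depend on these two sections. \smallskip

Let $E=\C^h$, and let $\cH$ be a family of dimension $n_0$ in $\P(E)$ whose general member is non-degenerate. For $r\geq h$, let $\cH_N$ be the family of images of members of $\cH$ under linear embeddings $\P(E)\to\P^N$. It has dimension $n=n_0+h(r-h)$.

Give $\C^r$ its standard Hermitian metric, and let $\Omega$ be the induced Fubini--Study form on $\P((\C^r)^{\otimes a})$. Let $X\in\cH$ have Chow form $x$ of norm one. Define the {\it moment matrix} $M(X)$ by
$$a\,\tr(M(X)\xi)=\langle\xi\cdot x,x\rangle,\qquad\xi\in\mathfrak{gl}(E).$$
It is positive semi-definite and has trace one.

\begin{theorem}\label{thm:integral}
For all $r\geq h$,
$$\nu(\cH_N)=\frac{n!}{n_0!}\ \prod_{i=0}^{h-1}\frac{i!}{(r-h+i)!}\ \int_\cH\det\bigl(aM(X)\bigr)^{r-h}\,\Omega^{n_0}.$$
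Consequently
$$\lim_{N\to\infty}\nu(\cH_N)^{1/N}=a^h\max_{X\in\cH}\det\bigl(hM(X)\bigr)\leq a^h,$$
and equality holds if and only if the general member of $\cH$ is Chow semistable.
\end{theorem}

\noindent {\bf Proof:} By Lemma \ref{degree}, $\nu/n!$ is the volume of $\cH_N$. Taking linear spans makes a dense open subset of $\cH_N$ into a $U(r)$-homogeneous bundle over the Grassmannian $G(h,r)$.

At a general point $X$ of the fiber over $E\subset\C^r$, the tangent space is the orthogonal sum of $T_X\cH$ and the space of vectors $B\cdot x$ with $B\in\Hom(E,E^\perp)$. We have $B^*\cdot x=0$, and $[B^*,B]$ acts on $x$ as the endomorphism $B^*B$ of $E$. Hence
$$\|B\cdot x\|^2=a\,\tr(M(X)B^*B).$$
Relative to the Pl\"ucker metric $\tr(B^*B)$, this form has determinant $\det(aM(X))^{r-h}$. The volume of $G(h,r)$ is $\prod_i i!/(r-h+i)!$. This proves the formula.

The measure $\Omega^{n_0}$ has full support on $\cH$, so the limit follows from Stirling's formula. Since $\tr M=1$, we have $\det(hM)\leq1$, with equality only when $M$ is scalar. By the theorem of Kempf and Ness \cite{KN}, $\cH$ contains such a point exactly when it contains a semistable point. Semistability is an open condition. $\Box$

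\section{Families of Stable Varieties}

Assume now that the general member $X$ of $\cH$ is Chow stable. Let $\Aut X\subset PGL(E)$ be its group of projective automorphisms. Let $R$ be the homogeneous coordinate ring of $\cH$, let $G=SL(E)$, and let $\cM=\mathrm{Proj}\,R^G$. The dimension of $\cM$ is $e=n_0-h^2+1$, so $n=rh-1+e$. The positive rational number $\deg\cM$ is defined by $\dim R_k^G\sim(\deg\cM)\,k^e/e!$ for sufficiently divisible $k$.

\begin{theorem}\label{thm:stable}
As $N\to\infty$,
$$\nu(\cH_N)\sim\frac{\deg\cM}{|\Aut X|}\binom ne\,a^{n-e}.$$
\end{theorem}

We will compare the Hilbert function of $\cH_N$ with that of $\cM\times\P(E\otimes\C^r)$. Choose a stable point whose stabilizer $\Gamma\subset G$ has minimal order. By Luna's slice theorem the stabilizer of a general point is conjugate to $\Gamma$. Fix a sufficiently divisible $p$ and put $R'_k=R_{pk}$. The chosen point lifts to a point $x\in\mathrm{Spec}\,R'$ with closed orbit $G/\Gamma$, and there is an invariant $f_0\in R_1'$ with $f_0(x)=1$.

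For a partition $\lambda$ with at most $h$ parts, let $V_\lambda=\mathbb{S}_\lambda(E)$ be the Schur module, and put $\ell(\lambda)=\lambda_1-\lambda_h$. Write $I(k)=\dim(R_k')^G$.

\begin{lemma}\label{covariants}
There is a constant $c$ such that, for all $k$ and $\lambda$,
$$\dim V_\lambda^\Gamma\cdot I(k-c\,\ell(\lambda))\ \leq\ \dim(R_k'\otimes V_\lambda)^G\ \leq\ \dim V_\lambda^\Gamma\cdot I(k+c\,\ell(\lambda)).$$
\end{lemma}

\noindent {\bf Proof:} The restriction $R'\to\C[G/\Gamma]$ is onto, so it is onto on highest weight vectors. The algebra of highest weight vectors of $\C[G/\Gamma]$ is finitely generated. We may take as generators the restrictions of homogeneous highest weight vectors of non-zero weight. After multiplying by powers of $f_0$, they all have the same degree $c$.

The function $\ell$ is additive, is invariant under duality, and is at least one on non-zero dominant weights. So a monomial in the generators whose weight is that of $V_\lambda$ or $V_\lambda^*$ has at most $\ell(\lambda)$ factors. Using $f_0$ again, we conclude that evaluation at $x$,
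$$(R'_{c\ell(\lambda)}\otimes V)^G\longrightarrow V^\Gamma,$$
is onto for $V=V_\lambda$ and for $V=V_\lambda^*$.

Lift bases of $V_\lambda^\Gamma$ and $(V_\lambda^*)^\Gamma$ to covariants $\alpha_i$ and $\beta_i$ of degree $c\ell(\lambda)$. At a general point their values are again bases of the subspaces fixed by the stabilizer. Hence the map $(f_i)\mapsto\sum f_i\alpha_i$ on tuples of invariants is injective, and so is the map $\alpha\mapsto(\langle\alpha,\beta_i\rangle)_i$ on covariants. These give the two inequalities. $\Box$ \medskip

\noindent {\bf Proof of Theorem \ref{thm:stable}:} Put $K=apk$. The dual of $R_k'$ is the span in $E^{\otimes K}$ of the $pk$-th powers of Chow forms. The corresponding span for $\cH_N$ is the $GL_r$-module that it generates. By Schur--Weyl duality, the Hilbert function of $\cH_N$ in degree $pk$ is
\begin{equation}\label{hilb}
\sum_{|\lambda|=K}\dim(R_k'\otimes V_\lambda)^G\cdot\dim\mathbb{S}_\lambda(\C^r).
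\end{equation}
On the other hand,
$$\Sigma_K:=\Sym^K(E\otimes\C^r)=\bigoplus_{|\lambda|=K}V_\lambda\otimes\mathbb{S}_\lambda(\C^r).$$
The center of $G$ acts trivially on $\Sigma_K$, and $\Gamma$ modulo the center acts faithfully on $\P(E\otimes\C^r)$. So $\dim\Sigma_K^\Gamma\sim\dim\Sigma_K/|\Aut X|$ as $k\to\infty$.

Fix a small $\epsilon>0$, and consider the proportion of $\dim\Sigma_K$ contributed by the $\lambda$ with $\ell(\lambda)>\epsilon K$. By Weyl's dimension formula it tends to a limit $\eta_r$ as $k\to\infty$. This limit is the mass of $\{\max x_i-\min x_i>\epsilon\}$ for the probability density proportional to
$$\prod_ix_i^{r-h}\prod_{i<j}(x_i-x_j)^2$$
on the simplex $\sum x_i=1$. The density concentrates at the center, so $\eta_r\to0$ as $r\to\infty$.

Divide (\ref{hilb}) by $I(k)\dim\Sigma_K/|\Aut X|$ and let $k\to\infty$. The limit is the ratio of the two sides in the theorem. By Lemma \ref{covariants} and the bound $\ell(\lambda)\leq K$, it lies between
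$$(1-c'\epsilon)^e\,(1-|\Aut X|\,\eta_r)\quad\mbox{and}\quad(1+c'\epsilon)^e+(1+c')^e\,|\Aut X|\,\eta_r ,$$
where $c'=cap$ does not depend on $r$. Let $r\to\infty$ and then $\epsilon\to0$. $\Box$

\section{Examples}

\noindent {\bf Example A. Rational normal scrolls.} Let $X$ be the scroll $S_{k_1,\dots,k_m}$ with $1\leq k_1\leq\dots\leq k_m$, and let $\cH$ be the closure of its orbit. Then $\delta=\sum k_i$, $h=\delta+m$ and $E=\bigoplus E_i$, where $E_i=\Sym^{k_i}\C^2$. We claim that
$$\lim_{N\to\infty}\nu(\cH_N)^{1/N}=h^h\prod_i\rho_i^{\,k_i+1},\qquad\rho_i=\frac{\delta+k_i}{k_i+1}.$$

The torus that scales the $E_i$ preserves $X$, so the Chow form is a weight vector. The polytope of $X$ has a regular unimodular triangulation with $\delta$ simplices. Of these, $k_i$ have two vertices in the $i$-th row of lattice points and one in every other row. By \cite{KSZ} the Chow form has degree $\delta+k_i$ in $E_i$. Choose the metric on $E$ to be invariant under $SU(2)$ and the compact torus. Then Schur's lemma shows that $aM(X)$ is the scalar $\rho_i$ on $E_i$.

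For $g\in GL(E)$, the Chow form of $gX$ is a sum of tensors with at least $\sum_{i\leq j}(\delta+k_i)$ factors in $g(E_1\oplus\dots\oplus E_j)$. So the trace of $aM(gX)$ on this subspace is at least $\sum_{i\leq j}(k_i+1)\rho_i$. Since $\rho_1\geq\dots\geq\rho_m$, the spectrum of $M(gX)$ majorizes that of $M(X)$. Hence $\det M(gX)\leq\det M(X)$, and the claim follows from Theorem \ref{thm:integral}.

The rate equals $a^h$ exactly when all the $k_i$ are equal. For lines it is $4$, and the integral formula gives the Catalan numbers. \medskip

\noindent {\bf Example B. Curves of any genus.} Smooth curves of genus $g\geq2$ embedded by complete series of degree $\delta\geq2g+1$ are Chow stable \cite{M}. The general one has no non-trivial projective automorphism. Here $h=\delta-g+1$ and $e=4g-3$. As $N\to\infty$, the number of such curves meeting $n=rh+4g-4$ general codimension two linear spaces is asymptotic to
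$$\deg\cM\cdot\binom{n}{4g-3}(2\delta)^{rh-1}.$$

\noindent {\bf Example C. Constant scalar curvature.} Suppose that $c_1(A)$ contains a metric of constant scalar curvature and that $\gamma=0$. For large $d$ the image $X$ of $Y$ under $|A^d|$ is Chow stable \cite{D1,Zh}. For each such $d$, Theorem \ref{thm:stable} gives $\nu(d,N)\sim a^n/|\Aut X|$ as $N\to\infty$. \medskip

\noindent {\bf Example D. High embeddings of surface scrolls.} Let $(Y,A)=(S_{k,l},\O(1))$. Its polygon is $\Pi=\{0\leq x\leq1,\ 0\leq y\leq k+(l-k)x\}$. Calabi's extremal metric \cite{Ca} minimizes the Calabi functional \cite{D3}. Its scalar curvature is the affine function $S$ with $\int_\Pi Sf=\int_{\partial\Pi}f$ for all affine $f$, where the boundary carries lattice length \cite{D2}. By symmetry $S$ depends only on $x$. For the uniform probability measure on $\Pi$,
$$\mathrm{Var}(x)=\frac{k^2+4kl+l^2}{18(k+l)^2},\qquad\mathrm{Cov}(S,x)=\frac{2(l-k)(k+l-1)}{3(k+l)^2}.$$
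The constant in (\ref{main}) is therefore
$$\Cal(Y,A)=\frac{8(l-k)^2(k+l-1)^2}{(k+l)^2(k^2+4kl+l^2)} .$$

\section{Degenerations and the Upper Bound}

We return to a polarized manifold $(Y,A)$ and begin the proof of (\ref{main}).

\begin{proposition}\label{upper}
We have $\nu(d,N)\leq a^n$. If $\cY$ is a test configuration as in \S 2 with $\DF<0$ and $\|\cY\|>0$, then, uniformly in $N\geq2m+1$,
$$\log\nu(d,N)\leq n\log a-\Bigl(\frac{\DF^2}{\|\cY\|^2}-o(1)\Bigr)\frac{rh}{8d^2}+C\log d .$$
\end{proposition}

Let $\mathrm{Res}$ be the resultant on $W^{\oplus(m+1)}$, that is, the Chow form of the image of $Y$ under $|L|$. It is irreducible of total degree $a$. Give weight $w_i$ to the coordinate dual to $s_i$ in each copy of $W$. The next lemma is a form of Mumford's formula for Chow weights \cite{M}.

\begin{lemma}\label{halfspace}
Every monomial of $\mathrm{Res}$ has weight at most $ad\theta$.
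\end{lemma}

\noindent {\bf Proof:} Let $w$ be the largest weight that occurs. Take general sections $f_0,\dots,f_m$ of $d\cA$. They have the form
$$f_j(t)=\sum_ic_{ji}(t)\,t^{-w_i}s_i,$$
where the $c_{ji}$ are general polynomials of degree $w_i$. Then $\mathrm{Res}(f_0(t),\dots,f_m(t))$ is a polynomial in $t^{-1}$ of degree $w$ with non-zero constant term. For each $t\in\C^*$, evaluation maps the space of coefficients onto $W^{\oplus(m+1)}$. By generic smoothness the $w$ roots are therefore distinct.

Over each root the $f_j$ have a common zero. The linear series has no base points on $Y\times\C^*$, so these common zeros are isolated. Since $\cA$ is ample, $w\leq d^{m+1}(\cA^{m+1})=ad\theta$. $\Box$ \medskip

\noindent {\bf Proof of Proposition \ref{upper}:} Write $\phi=(\phi_1,\dots,\phi_r)$ with $\phi_j=\sum_i\phi_{ji}s_i$. The image of $\phi$ meets $\{u_0=\dots=u_m=0\}$ exactly when $\mathrm{Res}(u_0\circ\phi,\dots,u_m\circ\phi)=0$. Impose $n$ general equations of this kind and $\gamma$ general linear equations. By Lemmas \ref{degree} and \ref{fibers}, the system has at least $\nu$ isolated solutions in $\PP$ with all $\phi_{ji}\neq0$. B\'ezout's theorem gives $\nu\leq a^n$. \smallskip

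\noindent {\bf Step I. The Newton polytope.} Put $v_i=d\theta-w_i$. By Lemma \ref{halfspace} the exponents of the first $n$ equations lie in
$$\Delta=\Bigl\{x\in\mathbb{R}_{\geq0}^{rh}:\ \sum x_{ji}=a,\ \ \sum v_ix_{ji}\geq0\Bigr\}.$$
By Lemma \ref{weights}, $|v_i|\leq Cd$ for all $i$. Since $\|\cY\|>0$, the same lemma shows that $v_{i_0}\geq d/C$ for some $i_0$. Multiply the linear equations by $\phi_{1i_0}^{a-1}$. For large $d$ their exponents then lie in $\Delta$ too.

By the theorem of Kushnirenko and Bernstein \cite{B}, the number of isolated solutions in the torus is at most the normalized volume of $\Delta$. Hence
$$\nu\leq a^{rh-1}\pi_\Delta,$$
where $\pi_\Delta$ is the fraction of the simplex $\sum x_{ji}=a$ occupied by $\Delta$. \smallskip

\noindent {\bf Step II. The volume.} Let $e_{ji}$ be independent exponential random variables of mean one. After rescaling they give a uniform point of the simplex. For $0<t<1/\max|v_i|$, Markov's inequality gives
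$$\pi_\Delta=\mathrm{Prob}\Bigl(\sum v_ie_{ji}\geq0\Bigr)\leq\EE\exp\Bigl(t\sum v_ie_{ji}\Bigr)=\prod_i(1-tv_i)^{-r}.$$
Take $t=-\DF/(2d^2\|\cY\|^2)$. Then $tv_i=O(1/d)$, and by Lemma \ref{weights}
$$\frac{\log\pi_\Delta}{rh}\leq\frac{t\,\DF}2+\frac{t^2d^2\|\cY\|^2}2+o(d^{-2})=-\frac{\DF^2}{8d^2\|\cY\|^2}+o(d^{-2}).$$
The error does not depend on $r$. Finally, $(rh-1)\log a=n\log a+\gamma\log a$. $\Box$

\section{Determinant Calculations and the Lower Bound}

\begin{proposition}\label{lower}
Let $\omega\in c_1(A)$ be a K\"ahler form. For all large $d$ and all $N\geq2m+1$,
$$\log\nu(d,N)\geq n\log a-\Bigl(\Cal(\omega)+\frac Cd\Bigr)\frac{rh}{8d^2}-Ch\log(dr).$$
\end{proposition}

\noindent {\bf Notation:} Fix a Hermitian metric on $\cD$, and a metric on $A$ with curvature $\omega$. Let $|\cdot|_0$ be the induced metric on $L$. Give $W$ the norm $\|s\|^2=\int|s|_0^2\,d\mu$. Determinants and eigenvalues of Hermitian forms on $W$ or $W^{\oplus r}$ refer to this norm.

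Let $B=\sum|s_i|_0^2$, where $s_i$ is now an orthonormal basis. The Bergman kernel expansion \cite{Ze,Lu} states that, in the $C^2$ norm,
$$B=h\Bigl(1+\frac{S-\bar S}{2d}+O(d^{-2})\Bigr).$$
We use the pointwise norm $|s|^2=|s|_0^2/B$. Its curvature $\omega_1$ is the pull-back of the Fubini--Study form by the basis $(s_i)$, and $\omega_1=d\,(\omega+O(d^{-2}))$. Put $\mu_1=\omega_1^m/\delta$, and define $v$ by $B\mu=hv\mu_1$. Then
\begin{equation}\label{v}
v=1+\frac{S-\bar S}{2d}+O(d^{-2}),\qquad\int v\,d\mu_1=1 .
\end{equation}
The role of the moment matrix is played by the Hermitian form
$$M(s)=h\int|s|^2\,d\mu_1=\int v^{-1}|s|_0^2\,d\mu$$
on $W$. For large $d$ its eigenvalues lie between $1/2$ and $2$. \smallskip

\noindent {\bf The form attached to an embedding.} An embedding $\phi\in W^{\oplus r}$ defines an injective holomorphic bundle map
$$j_\phi:\cD\to L^{\oplus r},\qquad\xi\mapsto\xi\phi .$$
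Its image at $y$ is the affine tangent space of $\phi(Y)$ at $\phi(y)$. Let $P$ be the orthogonal projection onto this image, and write $\psi^\perp=(1-P)\psi$. Let $\omega_{FS}$ be the Fubini--Study form of $\P^N$. Define
$$f=\frac{r}{|\phi|^2}\cdot\frac{\phi^*\omega_{FS}^m}{\omega_1^m},\qquad Q_\phi(\psi)=h\int_Yf\,|\psi^\perp|^2\,d\mu_1\quad(\psi\in W^{\oplus r}).$$

We take $\phi$ to be a standard complex Gaussian vector in $W^{\oplus r}$. It is almost surely an embedding. Recall that a standard Gaussian vector $z\in\C^k$ satisfies
\begin{equation}\label{digamma}
\log k-1/k\leq\EE\log|z|^2\leq\log k .
\end{equation}

\begin{lemma}\label{jets}
For every $y\in Y$ we have $\EE\log f(y)\geq-C/r$. Let $\sigma$ be the minimum over $Y$ of the smallest singular value of $j_\phi$. Then $\EE\log(1+\sigma^{-1})\leq C\log d$.
\end{lemma}

\noindent {\bf Proof:} Choose an orthonormal basis $s_0,\dots,s_{h-1}$ such that $s_i$ vanishes at $y$ for $i>0$ and vanishes to second order for $i>m$. Trivialize $L$ by $s_0$, and use $z_i=s_i/s_0$, $1\leq i\leq m$, as coordinates. Then
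$$\phi=J_0+\sum_{i=1}^mJ_iz_i+O(|z|^2),$$
where $J=(J_0,\dots,J_m)$ is an $r\times(m+1)$ matrix of independent standard Gaussians. In these terms
\begin{equation}\label{f}
f(y)=r\,\det(J^*J)\,|J_0|^{-2(m+2)} .
\end{equation}
By Gram--Schmidt, $\det(J^*J)$ is a product of squared norms of standard Gaussian vectors of dimensions $r,r-1,\dots,r-m$. The first assertion follows from (\ref{digamma}).

We have $j_\phi(y)=J\Theta$, where $\Theta$ is the map $\xi\mapsto(\xi s_0,\dots,\xi s_m)(y)$. The expansions of $B$ and $\omega_1$ show that $\Theta$ and $\Theta^{-1}$ have norm at most $d^C$. Cauchy's estimates on balls of radius $d^{-1/2}$ bound a section $s$ and its first two covariant derivatives by $d^C\|s\|$.

Let $\phi'$ consist of the first $2m+1$ components of $\phi$, and let $\sigma'(y)$ be the smallest singular value of $j_{\phi'}(y)$. Then $\sigma\geq\min\sigma'$, and $\sigma'$ has Lipschitz constant at most $d^C\|\phi'\|$. If a $(2m+1)\times(m+1)$ matrix has a singular value at most $t$, some column lies within $Ct$ of the span of the other $m$ columns. This span has complex codimension at least $m+1$. Hence
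$$\mathrm{Prob}\,(\sigma'(y)\leq2t)\leq d^Ct^{2m+2}.$$

Let $0<t<1$. By Markov's inequality, $\|\phi'\|\leq t^{-1/(2m)}$ outside an event of probability at most $d^Ct^{1/m}$. Choose a net in $Y$ of mesh $d^{-C}t^{1+1/(2m)}$, with at most $d^Ct^{-2m-1}$ points. If $\|\phi'\|\leq t^{-1/(2m)}$ and $\sigma\leq t$, then $\sigma'\leq2t$ at some point of the net. Therefore
$$\mathrm{Prob}\,(\sigma\leq t)\leq d^Ct^{1/m}+d^Ct .$$
Integrating this tail bound gives the second assertion. $\Box$

\begin{lemma}\label{gap}
The kernel of $Q_\phi$ is $j_\phi H^0(\cD)$, so $Q_\phi$ has exactly $n$ non-zero eigenvalues. The smallest of them, $q$, satisfies $\EE\log(1+q^{-1})\leq C\log(dr)$.
\end{lemma}

\noindent {\bf Proof:} The form vanishes on $j_\phi H^0(\cD)$. Put $Z=dr(1+\|\phi\|)(1+\sigma^{-1})$. The map $j=j_\phi$, its covariant derivative and its left inverse are bounded by $Z^C$. The same then holds for the derivative of $P=j(j^*j)^{-1}j^*$. By (\ref{f}) we have $f\geq Z^{-C}$.

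Given $\psi\in W^{\oplus r}$, write $\psi=j(\xi)+\psi^\perp$, where $\xi$ is a smooth section of $\cD$. Apply $\bar\partial$ and then $P$. Since $\psi$ and $j$ are holomorphic and $P\psi^\perp=0$, we get
$$j(\bar\partial\xi)=-P\,\bar\partial\psi^\perp=(\bar\partial P)\,\psi^\perp .$$
Hence $|\bar\partial\xi|\leq Z^C|\psi^\perp|$ at every point. The bundle $\cD$ does not depend on $d$. So the elliptic estimate provides $\xi_0\in H^0(\cD)$ with $\|\xi-\xi_0\|_{L^2}\leq C\|\bar\partial\xi\|_{L^2}$. It follows that
$$\|\psi-j(\xi_0)\|^2\leq Z^C\,Q_\phi(\psi).$$
This identifies the kernel and shows that $q\geq Z^{-C}$. By Lemma \ref{jets}, $\EE\log Z\leq C\log(dr)$. $\Box$ \medskip

Let $\det'Q_\phi$ be the product of the non-zero eigenvalues of $Q_\phi$.

\begin{lemma}\label{crofton}
$\log\nu(d,N)\geq n\log a+\EE\log\det'Q_\phi-C\log(dr)$.
\end{lemma}

\noindent {\bf Proof:} Pull back $\omega_{FS}^{m+1}$ by the evaluation map $\PP^\circ\times Y\to\P^N$ and integrate over $Y$. This gives a semi-positive $(1,1)$-form $T$ on $\PP^\circ$. Let $\Omega$ be the Fubini--Study form of $\PP$.

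The form $\omega_{FS}^{m+1}$ is the unitary average of the linear spaces of codimension $m+1$, and similarly for $\Omega^\gamma$. By Crofton's formula on $\PP^\circ\times Y^n$, the integral of $T^n\wedge\Omega^\gamma$ is the average number of tuples $(\phi,y_1,\dots,y_n)$ such that $\phi(y_i)\in\Lambda_i$ for all $i$ and $\phi$ lies in a given linear space of codimension $\gamma$. Lemmas \ref{degree} and \ref{fibers} give
$$\int_{\PP^\circ}T^n\wedge\Omega^\gamma\leq d^C\,\nu(d,N).$$

To evaluate $T$ on a tangent vector $\psi$, lift $\psi$ to $\PP^\circ\times Y$ orthogonally to $Y$ for the pull-back of $\omega_{FS}$. The lift has squared length $|\psi^\perp|^2/|\phi|^2$. As a Hermitian form, therefore,
$$T(\psi)=(m+1)\int_Y\frac{|\psi^\perp|^2}{|\phi|^2}\,\phi^*\omega_{FS}^m=\frac a{rh}\,Q_\phi(\psi).$$
On the orthogonal complement of $\phi$ we have $\Omega(\psi)=\|\psi\|^2/\|\phi\|^2$. Hence
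$$T^n\wedge\Omega^\gamma=\binom{rh-1}{\gamma}^{-1}\Bigl(\frac{a\|\phi\|^2}{rh}\Bigr)^n\,{\det}'Q_\phi\ \Omega^{rh-1}.$$
The measure $\Omega^{rh-1}$ is the law of $[\phi]$. Apply Jensen's inequality to the logarithm. By (\ref{digamma}), $n\,\EE\log(\|\phi\|^2/rh)\geq-1$. The logarithm of the binomial coefficient is at most $C\log(dr)$. $\Box$ \medskip

The following is a case of the Berezin--Lieb inequality \cite{Be}. We include its short proof.

\begin{lemma}\label{berezin}
Let $H(s)=\int|s|^2d\tau$ be a positive definite form on $W$, where $\tau$ is a measure on $Y$. Put $\beta=\sum|e_i|^2\tau$ for an $H$-orthonormal basis $e_i$, so that $\beta$ has mass $h$. Let $F$ be a continuous function on $Y$ with values in positive definite $k\times k$ matrices. Then the form $H_F(\psi)=\int\langle F\psi,\psi\rangle\,d\tau$ on $W^{\oplus k}$ satisfies
$$\log\det H_F\geq k\log\det H+\int\log\det F\,d\beta .$$
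\end{lemma}

\noindent {\bf Proof:} Take an $H$-orthonormal basis $\psi_l$ of $W^{\oplus k}$ that diagonalizes $H_F$. The spectral theorem and Jensen's inequality give
$$\log H_F(\psi_l)\geq\int\langle(\log F)\psi_l,\psi_l\rangle\,d\tau .$$
Sum over $l$. The right side becomes a trace, which we compute in the basis formed from the $e_i$. $\Box$ \medskip

\noindent {\bf Proof of Proposition \ref{lower}:} {\bf Step I. The determinant of $M$.} Apply Lemma \ref{berezin} with $k=1$, $\tau=B\mu$ and $F=v^{-1}$. Then $H=\|\cdot\|^2$, $H_F=M$ and $\beta=hv\mu_1$. By (\ref{v}),
\begin{equation}\label{detM}
\log\det M\geq-h\int v\log v\,d\mu_1=-h\Bigl(\frac{\Cal(\omega)}{8d^2}+O(d^{-3})\Bigr).
\end{equation}

\noindent {\bf Step II. The determinant of $Q_\phi$.} Fix an embedding $\phi$, and put $\epsilon=\min(q,1)/(2n)$. The eigenvalues of $M$ are at most $2$. Hence
$$\det(Q_\phi+\epsilon M^{\oplus r})\leq(2\epsilon)^{\gamma+1}\Bigl(1+\frac{2\epsilon}q\Bigr)^n{\det}'Q_\phi\leq3\,{\det}'Q_\phi .$$
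Now apply Lemma \ref{berezin} with $k=r$, $\tau=h\mu_1$ and $F=f(1-P)+\epsilon$. Then $H=M$ and $H_F=Q_\phi+\epsilon M^{\oplus r}$. Since $P$ has rank $m+1$, we have $\det F\geq f^{r-m-1}\epsilon^{m+1}$. Therefore
\begin{equation*}
\begin{split}
\log{\det}'Q_\phi\ \geq\ &r\log\det M+(r-m-1)\int\log f\,d\beta\\
&+(m+1)h\log\epsilon-\log3 .
\end{split}
\end{equation*}

\noindent {\bf Step III. Expectations.} The measure $\beta$ in Step II has mass $h$ and does not depend on $\phi$. By Lemma \ref{jets} the expectation of the second term is at least $-Ch$. By Lemma \ref{gap} the expectation of the third is at least $-Ch\log(dr)$. Together with (\ref{detM}) and Lemma \ref{crofton}, this proves the proposition. $\Box$

\section{Characteristic Numbers and K-Semistability}

\begin{theorem}\label{thm:main}
Let $Y$ be a smooth projective variety of dimension $m\geq1$, and let $A$ be an ample line bundle on $Y$. Put
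$$a=(m+1)\,d^m(A^m),\qquad n=(N+1)\,h^0(A^d)-1-\gamma .$$
As $d\to\infty$, uniformly in $N\geq2m+1$,
$$\log\nu(d,N)=n\log a-\bigl(\Cal(Y,A)+o(1)\bigr)\frac n{8d^2}+O(d^m\log d).$$
\end{theorem}

\noindent {\bf Proof:} The difference $rh-n$ is constant, and $h=O(d^m)$. If $r\leq d^3$, then $h\log(dr)=O(d^m\log d)$. If $r>d^3$, then
$$h\log(dr)\leq C\,rh\,d^{-3}\log d=o(n/d^2).$$
So the lower bound follows from Proposition \ref{lower}, by taking $\Cal(\omega)$ arbitrarily close to $\Cal(Y,A)$.

If $\Cal(Y,A)=0$, the upper bound is $\nu\leq a^n$. Otherwise Theorem \ref{DH} provides test configurations with $\DF<0$ and with $\DF^2/\|\cY\|^2$ arbitrarily close to $\Cal(Y,A)$. Apply Proposition \ref{upper} to these. $\Box$

\begin{corollary}\label{cor:K}
Let $N=N_d$ satisfy $N_d/(d^2\log d)\to\infty$. For $m\geq3$ one may take $N_d=h^0(A^d)-1$. Then
$$\lim_{d\to\infty}8d^2\Bigl(1-\frac{\nu(d,N_d)^{1/n}}{a}\Bigr)=\Cal(Y,A).$$
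The limit is zero if and only if $(Y,A)$ is K-semistable.
\end{corollary}

\noindent {\bf Proof:} Divide the formula of Theorem \ref{thm:main} by $n$ and exponentiate. The last assertion follows from Theorem \ref{DH}, since normal test configurations of norm zero are trivial \cite{BHJ}. $\Box$ \medskip

\noindent {\bf Remark 1.} For $m\geq3$ and $N=h^0(A^d)-1$, the number $\nu(d,N)$ counts the projective translates of one linearly normal variety that meet general linear spaces. These integers thus determine how close a K\"ahler metric in $c_1(A)$ can come, in $L^2$, to having constant scalar curvature. \smallskip

\noindent {\bf Remark 2.} The term $O(d^m\log d)$ arises only in the lower bound. It comes from the $m+1$ directions along $\phi(Y)$, on which the integrand of $Q_\phi$ vanishes. For surfaces it forces us to take $\P^N$ somewhat larger than the span of the linearly normal model. We do not know whether Corollary \ref{cor:K} holds for surfaces when $N=h^0(A^d)-1$. \smallskip

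The table lists the constants of Examples A and D for the first surface scrolls. The middle column is rounded to four places.

\begin{center}
\begin{tabular}{|c|c|c|}\hline
Scroll & $a^{-h}\lim\nu^{1/N}$ & $\Cal(Y,A)$\\ \hline
$S_{1,1}$ & $1$ & $0$\\ \hline
$S_{1,2}$ & $0.9800$ & $32/117$\\ \hline
$S_{2,2}$ & $1$ & $0$\\ \hline
$S_{1,3}$ & $0.9159$ & $9/11$\\ \hline
$S_{2,3}$ & $0.9797$ & $128/925$\\ \hline
\end{tabular}
\end{center}

\end{document}
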